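\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definition}[para]{Definition}
\newtheorem{definitions}[para]{Definitions}
\newtheorem{notationremarks}[para]{Notation and Remarks}
\newtheorem{remark}[para]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\newtheorem{claim}[equation]{}
\numberwithin{equation}{para}

\newcommand\HH{{\bf H}}
\newcommand\FF{{\bf F}}
\newcommand\RR{{\bf R}}
\newcommand\CC{{\bf C}}
\newcommand\ZZ{{\bf Z}}
\newcommand\Vtube{V_{\rm tube}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

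\begin{document}

\title{Homology rank is less than eight times hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\dim H_1(M;\FF_p)<8\cdot\vol M$ for all finite-volume orientable hyperbolic $3$-manifolds $M$ and all primes $p$. The coefficient can be lowered to $7.3$ if $p$ is odd, to $3.5$ if $M$ is non-compact, and to $2.5$ if both conditions hold. Guzman and Shalen had obtained the coefficient $168.602$, and $157.763$ under additional topological hypotheses. The proof packs disjoint regions around a greedily chosen family of geodesics running between cusps, and reaches closed manifolds by drilling.
\end{abstract}

\maketitle

\section{Introduction}

For a $3$-manifold $M$ and a prime $p$, write $h_p(M)=\dim H_1(M;\FF_p)$. The Margulis Lemma provides a universal constant $\lambda$ such that
\begin{equation}\label{linear}
h_p(M)\le\lambda\cdot\vol M
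\end{equation}
whenever $M$ is orientable, hyperbolic and of finite volume. The Weeks manifold, whose volume is $0.9427\ldots$ and whose first homology group is $\ZZ/5\oplus\ZZ/5$, shows that any such $\lambda$ exceeds $2.12$.

Agol, Leininger and Margalit \cite[Proposition 2.2]{alm} established (\ref{linear}) with $\lambda=334.08$. Guzman and Shalen \cite{gs1} lowered this to $168.602$, with slightly smaller values, still above $168$, when $p=2$ or $M$ is non-compact. In \cite{gs2} they reached $157.763$ for closed manifolds, and a similar value for cusped ones, under hypotheses excluding certain surfaces of small genus. They state there that they expect comparable bounds without those hypotheses, and a further result for $p=2$ is announced in \cite{gs3}. We know of no smaller constants in the literature.

The following statement is contained in Theorem \ref{main} below.

\begin{introtheorem}
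If $M$ is a finite-volume orientable hyperbolic $3$-manifold and $p$ is a prime, then
$$\dim H_1(M;\FF_p)<8\cdot\vol M.$$
\end{introtheorem}

The best constant in (\ref{linear}) is thereby determined to within a factor of four. Theorem \ref{main} also gives the coefficient $7.3$ for odd $p$. For non-compact manifolds it gives $3.5$, or $2.5$ if $p$ is odd.

All of these bounds come from Proposition \ref{cusped}, which states that a non-compact manifold $N$ satisfies $h_p(N)<2.3\vol N+0.34$ for odd $p$, and $h_2(N)<3.26\vol N+0.45$. If $N$ has no closed geodesic shorter than $\arccosh(3/2)=0.962\ldots$, then Corollary \ref{thick} gives $h_p(N)<1+1.15\vol N$ for every $p$. Our arguments work directly with homology. In contrast to \cite{alm} and \cite{gs1}, we obtain no bound for the rank of the fundamental group.

To explain the source of the improvement, we recall the method of \cite{alm} and \cite{gs1}. One takes a maximal $(\log3)$-separated set in the thick part of $M$ and forms a graph dual to its Voronoi decomposition. This graph carries $\pi_1(M)$. Its vertices are counted by a packing argument, and its edges by a bound on valence, which is $493$ in \cite{alm} and $314$ in \cite{gs1}. Every edge is counted, whether or not it contributes to homology.

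We count only edges that do contribute, and we apply the packing argument to the edges themselves. Let the cusp neighborhoods of $N$ expand at unit speed. Each tangency between them determines a geodesic running from cusp to cusp, and we retain it if its relative homology class is independent of those already retained. Exactly $h_p(N)-1$ geodesics are retained. Around each of them we place a ``spindle'' of volume $0.869\ldots$. The selection rule forces spindles around different geodesics to be disjoint.

A spindle may nevertheless overlap itself if it passes near a short closed geodesic, and it must then be made thinner. Most of our work goes into paying for the resulting loss with the volume of a Margulis tube. When $p=2$ there is a second kind of self-overlap, which accounts for the larger constants in that case. A closed manifold is handled by drilling out a shortest geodesic.

Several of the ingredients have precedents. The selection rule is a homological version of Gromov's short basis \cite{gromov}. The disjointness of the spindles is modeled on the disjointness of the ``diamonds'' which Gilbert and Pollak \cite{gp} placed on the edges of a planar minimal spanning tree. The count of growing intervals in Proposition \ref{tube} adapts a familiar way of estimating the length of such a tree. The passage from cusped to closed manifolds follows Agol, Culler and Shalen \cite{acs}, and rests on \cite{gmt} and \cite{ast}. As in \cite{alm} and \cite{gs1}, our Margulis number comes from the $\log3$ Theorem.

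The geodesics are selected in Section \ref{basis section}. Section \ref{spindle section} contains the elementary geometry of spindles. The two central estimates, Propositions \ref{packing} and \ref{tube}, are proved in Section \ref{central section}, and are converted into explicit bounds in Section \ref{numerical section}.

Throughout the paper, hyperbolic manifolds are complete and connected, and balls and horoballs are open. For $x,y\in\HH^3$ we set
$$\delta(x,y)=2\sinh(\dist(x,y)/2),$$
so that $\delta(x,y)^2=2\cosh\dist(x,y)-2$. The distances $\arccosh(3/2)$ and $\log 3$ correspond to $\delta^2=1$ and $\delta^2=4/3$.

\section{The short basis}\label{basis section}

After fixing notation for horoballs, we choose a basis for the relative homology of a cusped manifold. In this section and in Section \ref{central section}, $p$ is a prime and $N=\HH^3/\Gamma$ is a non-compact, finite-volume, orientable hyperbolic $3$-manifold.

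\begin{notationremarks}\label{horoballs}
Use the hyperboloid model, with the sign convention $\langle x,y\rangle=\cosh\dist(x,y)$. A horoball $A$ has the form $\{x:\langle x,n_A\rangle<1\}$ for a unique future-pointing null vector $n_A$. For horoballs $A$ and $B$ we set $(A|B)=\langle n_A,n_B\rangle/2$. This number is $0$ if $A$ and $B$ have the same center. Otherwise it is the exponential of the signed distance between them. Thus $A$ and $B$ are disjoint if and only if $(A|B)\ge1$, and tangent if and only if $(A|B)=1$. If, in the upper half-space model, they have centers $P,Q\in\CC$ and Euclidean diameters $d_A,d_B$, then
\begin{equation}\label{euclid}
(A|B)=\frac{|P-Q|^2}{d_Ad_B}.
\end{equation}
\end{notationremarks}

\begin{notationremarks}\label{cusps}
Let $P$ be a parabolic fixed point of $\Gamma$. Choose upper half-space coordinates in which $P=\infty$ and the shortest non-trivial translation in the stabilizer of $P$ has Euclidean length $1$. For $t\in\RR$, let $B_P(t)$ be the set of points of height greater than $e^{-t}$. We have $gB_P(t)=B_{gP}(t)$ for $g\in\Gamma$. A translation $g$ of Euclidean length $b$ satisfies $\delta(x,gx)=b/y$ at a point $x$ of height $y$. Hence $\delta(x,gx)\ge1$ whenever $1\ne g\in\Gamma$ fixes $P$ and $x\notin B_P(0)$.

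Shimizu's lemma says that if $z\mapsto z+1$ and $z\mapsto z/(cz+1)$ lie in a discrete group and $c\ne0$, then $|c|\ge1$. It follows that the horoballs $B_P(0)$ are pairwise disjoint. For $P\ne Q$, let $t(P,Q)\ge0$ be the time $t$ at which $B_P(t)$ and $B_Q(t)$ are tangent. Then
\begin{equation}\label{times}
(B_P(t)\,|\,B_Q(t'))=e^{2t(P,Q)-t-t'}.
\end{equation}
Since $N$ has finitely many cusps, each with compact cross-section, only finitely many $\Gamma$-orbits of pairs $(P,Q)$ have $t(P,Q)$ below any given bound.
\end{notationremarks}

\begin{notationremarks}\label{classes}
Let $\widehat N$ be the compact manifold obtained by truncating the cusps of $N$, and set $W=H_1(\widehat N,\partial\widehat N;\FF_p)$. By duality $W\cong H^2(\widehat N;\FF_p)$. Since $\widehat N$ has Euler characteristic $0$, the dimension of $W$ is
$$n:=h_p(N)-1.$$
For parabolic fixed points $P\ne Q$, the geodesic from $P$ to $Q$ determines a class $[P,Q]\in W$; we put $[P,P]=0$. These classes span $W$, because $W$ is spanned by paths with endpoints in $\partial\widehat N$. They satisfy
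$$[P,Q]+[Q,R]=[P,R]\quad\text{and}\quad[gP,gQ]=[P,Q]\quad(g\in\Gamma).$$
Consequently $\chi(g):=[P,gP]$ does not depend on $P$, and $\chi:\Gamma\to W$ is a homomorphism.
\end{notationremarks}

\begin{definition}\label{short basis}
Set $W_0=0$. For $i=1,\ldots,n$, choose a pair $(P_i,Q_i)$ which minimizes $t(P,Q)$ subject to $[P,Q]\notin W_{i-1}$, and set
$$e_i=[P_i,Q_i],\qquad t_i=t(P_i,Q_i),\qquad W_i=W_{i-1}+\FF_pe_i.$$
We call $e_1,\ldots,e_n$ a \emph{short basis} of $W$. Note that $0\le t_1\le\cdots\le t_n$. The horoballs $A_i=B_{P_i}(t_i)$ and $B_i=B_{Q_i}(t_i)$ are tangent at a point which we denote by $m_i$. Congruence modulo $W_{i-1}$ will be written $\equiv_i$.
\end{definition}

\begin{lemma}\label{greedy}
For each $i$ the following statements hold.
\begin{enumerate}
\item If $[P,Q]\not\equiv_i0$ then $t(P,Q)\ge t_i$. Equivalently, if $B_P(t)$ meets $B_Q(t)$ for some $t\le t_i$, then $[P,Q]\equiv_i0$.
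\item Every parabolic element $g\in\Gamma$ satisfies $\delta(m_i,gm_i)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is the minimality of $t_i$. If $m_i$ lay in some $B_R(t_i)$, that horoball would meet both $A_i$ and $B_i$, and (1) would give $e_i=[P_i,R]+[R,Q_i]\equiv_i0$, which is false. As $t_i\ge0$, the point $m_i$ lies in no $B_R(0)$, and (2) follows from \ref{cusps}.
\end{proof}

\section{Volumes and intersections of spindles in $\HH^3$}\label{spindle section}

We now define the regions to be packed, compute their volumes, and give two criteria for disjointness. No group is involved in this section.

\begin{definition}\label{spindle}
Let $A$ and $B$ be tangent horoballs. The geodesic joining their centers has the unit-speed parametrization $y(a)=(e^an_A+e^{-a}n_B)/2$, and $y(0)$ is the point of tangency. For $0<w\le1$, the \emph{spindle} $\Sigma_w(A,B)$ is the union over $a\in\RR$ of the balls with center $y(a)$ and radius $\rho(a)$, where
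$$\sinh\rho(a)=\frac w2e^{-|a|}.$$
It is symmetric in $A$ and $B$, and increases with $w$.
\end{definition}

\begin{proposition}\label{volume}
The volume of $\Sigma_w(A,B)$ is
$$v(w):=\pi\Big(\frac{w^2}2-\log\Big(1+\frac{w^2}4\Big)\Big).$$
In particular $v(1)=0.86977\ldots$.
\end{proposition}

\begin{proof}
Take upper half-space coordinates in which $y(a)=(0,0,e^a)$. Write $\rho=\rho(0)$, $r=\sinh\rho=w/2$ and $c=\cosh\rho$. Let $K$ be the ball of radius $\rho$ about $y(0)$; it has volume $2\pi(rc-\rho)$. For $a\ge0$, the ball of radius $\rho(a)$ about $y(a)$ has Euclidean radius $r$, and its Euclidean center is at height $\sqrt{e^{2a}+r^2}$. The union of these balls is therefore $K\cup U$, where $U$ is the part of the vertical cylinder of radius $r$ lying above $K$. We have
$$\vol U=\int_0^r\frac{\pi s\,ds}{(c+\sqrt{r^2-s^2})^2}=\pi\Big(\log\frac{c+r}c-\frac r{c+r}\Big)=\pi(\rho-\log c-rc+r^2).$$
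The balls with $a\le0$ are obtained by inversion in the unit sphere. This inversion preserves $K$ and, since $c>1$, carries $U$ off itself. The total volume is thus $\vol K+2\vol U=2\pi(r^2-\log c)=v(w)$.
\end{proof}

\begin{lemma}\label{disjoint}
Let $A,B$ be horoballs tangent at $m$, and let $A',B'$ be horoballs tangent at $m'$.
\begin{enumerate}
\item If for some $\kappa\ge1$ we have $(A|A')\ge\kappa$, $(B|A')\ge\kappa$ and $(A|B')\ge1/\kappa$, then $\Sigma_1(A,B)$ and $\Sigma_1(A',B')$ are disjoint.
\item If $(A|B')\ge1$, $(B|A')\ge1$ and $\delta(m,m')\ge w$, then $\Sigma_w(A,B)$ and $\Sigma_w(A',B')$ are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize the two geodesics by $y$ and $y'$ as in \ref{spindle}. Fix $a,b\in\RR$, and set $d=\dist(y(a),y'(b))$. Bilinearity gives
\begin{equation}\label{four}
2\cosh d=(A|A')e^{a+b}+(A|B')e^{a-b}+(B|A')e^{b-a}+(B|B')e^{-a-b}.
\end{equation}
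In particular, for any two tangent pairs,
\begin{equation}\label{sum}
\delta(m,m')^2+2=(A|A')+(A|B')+(B|A')+(B|B').
\end{equation}
We must show that $d\ge\rho+\rho'$, where $\rho=\rho(a)$ and $\rho'=\rho(b)$. For every $z>0$ we have $2\cosh\rho\cosh\rho'\le z^{-1}\cosh^2\rho+z\cosh^2\rho'$, and hence
\begin{equation}\label{amgm}
2\cosh(\rho+\rho')\le z+z^{-1}+(z^{-1/2}\sinh\rho+z^{1/2}\sinh\rho')^2.
\end{equation}

For (1), take $z=\kappa^{-1}e^{a-b}$. Since $\sinh\rho\le e^a/2$ and $\sinh\rho'\le e^b/2$, the square in (\ref{amgm}) is at most $\frac14(\kappa^{1/2}+\kappa^{-1/2})^2e^{a+b}\le\kappa e^{a+b}$. By (\ref{four}) we have $2\cosh d\ge\kappa e^{a+b}+z+z^{-1}$, and (1) follows.

For (2), take $z=e^{|b|-|a|}$. The right side of (\ref{amgm}) becomes $2\cosh(|a|-|b|)+w^2e^{-|a|-|b|}$. Each exponential in (\ref{four}) is at least $e^{-|a|-|b|}$, so the hypotheses and (\ref{sum}) give
$$2\cosh d\ge2\cosh(a-b)+\delta(m,m')^2e^{-|a|-|b|}\ge2\cosh(\rho+\rho').\qedhere$$
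\end{proof}

\section{The central estimates}\label{central section}

We return to the manifold $N$ and the short basis of \ref{short basis}. Proposition \ref{packing} places a spindle around each basis element. Proposition \ref{tube} shows that if many of these spindles have to be thin, then the Margulis tubes of $N$ are large.

\begin{definitions}\label{width}
The \emph{width} of an index $i$ is
$$w_i=\min\big(\{1\}\cup\{\delta(m_i,gm_i):1\ne g\in\Gamma,\ \chi(g)\equiv_i0\}\big)>0.$$
We call $i$ \emph{reversible} if there is an element $g\in\Gamma$ with $\chi(g)\not\equiv_i0$ and $\delta(m_i,gm_i)<1$. We set $\mu_i=2$ if $i$ is reversible, and $\mu_i=1$ otherwise.
\end{definitions}

\begin{proposition}\label{packing}
We have
$$\sum_{i=1}^n\frac{v(w_i)}{\mu_i}\le\vol N.$$
If $p$ is odd, no index is reversible.
\end{proposition}

\begin{proof}
We first show that for $i<j$ the spindles $\Sigma_1(A_i,B_i)$ and $\Sigma_1(A_j,B_j)$ have disjoint images in $N$. Let $\{P,Q\}=\{P_i,Q_i\}$, and let $\{P',Q'\}$ be any $\Gamma$-translate of $\{P_j,Q_j\}$. Since $[P,Q]\equiv_j0$ and $[P',Q']\not\equiv_j0$, we may label $P'$ and $Q'$ so that $[P,P']\equiv_j[Q,P']\not\equiv_j0$. Since $[P,Q]\not\equiv_i0$, we may then label $P$ and $Q$ so that $[P,Q']\not\equiv_i0$. Lemma \ref{greedy} gives
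$$t(P,P')\ge t_j,\qquad t(Q,P')\ge t_j,\qquad t(P,Q')\ge t_i.$$
By (\ref{times}), Lemma \ref{disjoint}(1) applies with $\kappa=e^{t_j-t_i}$, and the images are disjoint.

Now fix $i$, put $\Sigma=\Sigma_{w_i}(A_i,B_i)$, and let $1\ne g\in\Gamma$. We have
$$[P_i,gP_i]=[Q_i,gQ_i]=\chi(g),\qquad[P_i,gQ_i]=\chi(g)+e_i,\qquad[Q_i,gP_i]=\chi(g)-e_i.$$
Lemma \ref{greedy} therefore yields
\begin{align}
(A_i|gB_i)\ge1\text{ and }(B_i|gA_i)\ge1&\quad\text{if }\chi(g)\equiv_i0,\label{zero}\\
(A_i|gA_i)\ge1\text{ and }(B_i|gB_i)\ge1&\quad\text{if }\chi(g)\not\equiv_i0.\label{nonzero}
\end{align}
Suppose that $g\Sigma$ meets $\Sigma$. Lemma \ref{disjoint}(2), with $gA_i$ and $gB_i$ interchanged in the second case, shows that $\delta(m_i,gm_i)<w_i$. By the definition of $w_i$, it follows that
\begin{equation}\label{reversal}
\chi(g)\not\equiv_i0\quad\text{and}\quad\delta(m_i,gm_i)<1.
\end{equation}
Thus $\Sigma$ embeds in $N$ unless $i$ is reversible.

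If $g$ is any element satisfying (\ref{reversal}), then (\ref{sum}) and (\ref{nonzero}) force $(A_i|gB_i)<1$ and $(B_i|gA_i)<1$. Hence $\chi(g)\equiv_ie_i\equiv_i-e_i$, and so $p=2$. If $\Sigma$ contained three distinct points $x$, $gx$ and $g'x$, then $g$, $g'$ and $g'g^{-1}$ would all satisfy (\ref{reversal}). This is impossible, since $\chi(g'g^{-1})\equiv_ie_i-e_i=0$. So the projection $\Sigma\to N$ is at most $\mu_i$-to-one, and its image has volume at least $v(w_i)/\mu_i$.
\end{proof}

\begin{corollary}\label{thick}
If $N$ has no closed geodesic of length less than $\arccosh(3/2)$, then
$$h_p(N)\le1+\frac{\vol N}{v(1)}<1+1.15\vol N.$$
\end{corollary}

\begin{proof}
By the hypothesis and Lemma \ref{greedy}(2), we have $\delta(m_i,gm_i)\ge1$ for all $i$ and all $g\ne1$. Thus $w_i=\mu_i=1$ for every $i$.
\end{proof}

\begin{notationremarks}\label{margulis}
To say that $\log3$ is a \emph{Margulis number} for $N$ means that any two elements of $\Gamma$ which move a common point by less than $\log3$ commute. Assume that this holds. For each maximal abelian subgroup $C$ of $\Gamma$, set
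$$Z_C=\{x\in\HH^3:\delta(x,gx)^2<4/3\text{ for some }g\in C-\{1\}\}.$$
These sets are pairwise disjoint. As $C$ ranges over representatives of the conjugacy classes, the quotients $Z_C/C$ are disjointly embedded in $N$. If $C$ is loxodromic then $Z_C/C$ is a possibly empty tube about a closed geodesic. We write $\Vtube$ for the total volume of these tubes.

If $C$ is parabolic then, in the coordinates of \ref{cusps}, $Z_C$ is the set of points of height greater than $\sqrt3/2$. A plane lattice with shortest vector of length $1$ has coarea at least $\sqrt3/2$, so $\vol(Z_C/C)\ge1/\sqrt3$. Hence
\begin{equation}\label{room}
\Vtube\le\vol N-1/\sqrt3.
\end{equation}
\end{notationremarks}

The next lemma collects the elementary inequalities needed for the study of a tube. For $\zeta=x+y\sqrt{-1}\in\CC$ we set
$$\sigma(\zeta)=|2\sinh(\zeta/2)|=\sqrt{4\sinh^2(x/2)+4\sin^2(y/2)},\qquad\|\zeta\|=\sqrt{(8x/7)^2+y^2}.$$
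The second function is a Euclidean norm on the real vector space $\CC$.

\begin{lemma}\label{elementary}
Let $\zeta,\omega\in\CC$, and set $k=1.235$.
\begin{enumerate}
\item If $\|\zeta\|\le2.06$, then $\sigma(\zeta)\le\|\zeta\|$.
\item If $|\im\zeta|\le\pi$ and $\sigma(\zeta)\le3/2$, then $\|\zeta\|\le\frac87\sigma(\zeta)$.
\item If $0<2\sinh(|\re\omega|/2)<1$, then $\sigma(\zeta-q\omega)<2.06$ for some $q\in\ZZ$.
\item For every $z\ge0$ we have $1+k^2z^2\le e^z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $|x|/2<0.902$, and $(\sinh0.902)/0.902=1.141\ldots<8/7$. In (2) we have $|\sin(y/2)|\le3/4$, and $\frac43\arcsin\frac34=1.130\ldots<8/7$. For (3), choose $q$ with $|\re(\zeta-q\omega)|\le|\re\omega|/2$. Then
$$\sigma(\zeta-q\omega)^2\le2+2\cosh(\re\omega/2)<2+\sqrt5<2.06^2.$$
For (4), the power series shows that $f(z)=(e^z-1)/z^2$ is convex on $(0,\infty)$. Since $f(1.6)>1.544$ and $0<f'(1.6)<0.005$, we have $f>1.536>k^2$ everywhere.
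\end{proof}

\begin{proposition}\label{tube}
Suppose that $\log3$ is a Margulis number for $N$. Set $b_i=\sqrt6$ if $i$ is reversible, and $b_i=2$ otherwise. Then
$$\Vtube\ge0.54\sum_{i:\,w_i<1}\Big(\frac43-w_i^2\Big)\log\frac{b_i}{w_i}.$$
\end{proposition}

\begin{proof}
For each $i$ with $w_i<1$, choose $\gamma_i\ne1$ with $\chi(\gamma_i)\equiv_i0$ and $\delta(m_i,\gamma_im_i)=w_i$. By Lemma \ref{greedy}(2), $\gamma_i$ is loxodromic. Group these indices according to the conjugacy class of the maximal cyclic subgroup containing $\gamma_i$, and let $I$ be one of the groups. Replacing $(P_i,Q_i)$ by a $\Gamma$-translate changes none of $e_i$, $t_i$, $w_i$, $b_i$. We may therefore assume that all the $\gamma_i$ with $i\in I$ lie in a single maximal cyclic subgroup $C$. It suffices to prove the inequality with $\vol(Z_C/C)$ on the left and the sum over $I$ on the right.

\smallskip
\emph{Step 1: coordinates.}
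Put the axis of $C$ at $(0,\infty)$ in the upper half-space model, and let $\ell$ be the translation length of a generator. The elements of $C$ are the maps $g_\xi:z\mapsto e^\xi z$, where $\xi$ ranges over a lattice $\Lambda\subset\CC$ which contains $2\pi\sqrt{-1}$ and has coarea $2\pi\ell$. At a point $x$ whose distance from the axis is $r$, the standard displacement formula reads
\begin{equation}\label{displacement}
\delta(x,g_\xi x)^2=4\sinh^2(\re\xi/2)+\sigma(\xi)^2\sinh^2r.
\end{equation}
Neither $0$ nor $\infty$ is a parabolic fixed point. For a parabolic fixed point $P$, let $\beta_P(t)$ be the Euclidean diameter of $B_P(t)$ divided by $|P|$. Then $\beta_P(t)=e^t\beta_P(0)$, and $\beta_{gP}=\beta_P$ for $g\in C$. If $P=e^\zeta$ and $P'=e^{\zeta'}$, then (\ref{euclid}) becomes
\begin{equation}\label{log}
(B_P(t)\,|\,B_{P'}(t))=\frac{\sigma(\zeta-\zeta')^2}{\beta_P(t)\beta_{P'}(t)}.
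\end{equation}

For $i\in I$, let $\alpha_i\le\alpha_i'$ be the numbers $\beta_{P_i}(t_i)$ and $\beta_{Q_i}(t_i)$, in increasing order. Choose $\Delta_i$ with $e^{\Delta_i}=P_i/Q_i$, and write $\gamma_i=g_{\omega_i}$ with $|\im\omega_i|\le\pi$. By (\ref{displacement}) we have $0<2\sinh(|\re\omega_i|/2)\le w_i<1$. From (\ref{sum}), (\ref{zero}) and (\ref{log}) we obtain
\begin{equation}\label{w bound}
w_i^2\ge\sigma(\omega_i)^2\big(\alpha_i^{-2}+(\alpha_i')^{-2}\big)
\end{equation}
and
\begin{equation}\label{hole}
\sigma(\Delta_i-\xi)^2\ge\alpha_i\alpha_i'\quad\text{for every }\xi\in\Lambda\text{ with }\chi(g_\xi)\equiv_i0.
\end{equation}
Inequality (\ref{w bound}) implies $2\sigma(\omega_i)^2<\alpha_i\alpha_i'$. Inequality (\ref{hole}), applied to the multiples of $\omega_i$, implies $\alpha_i\alpha_i'<2.06^2$ by Lemma \ref{elementary}(3). Hence $\sigma(\omega_i)<3/2$, and Lemma \ref{elementary}(2) gives
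\begin{equation}\label{small}
\|\omega_i\|\le\tfrac87\sigma(\omega_i)<\sqrt{\alpha_i\alpha_i'}<2.06.
\end{equation}

\smallskip
\emph{Step 2: a common direction.}
Let $\omega$ be a non-zero element of $\Lambda$ minimizing $\|\omega\|$. Set $\nu=\|\omega\|$ and $\tau=\sigma(\omega)$.

\begin{claim}\label{collinear}
For every $i\in I$ we have $\chi(g_\omega)\equiv_i0$, and $\omega_i$ is an integer multiple of $\omega$.
\end{claim}

Indeed, (\ref{small}) and Lemma \ref{elementary}(1) give $\tau\le\nu\le\|\omega_i\|<\alpha_i'$. By (\ref{log}), one of $A_i$, $B_i$ meets its image under $g_\omega$, so $\chi(g_\omega)\equiv_i0$ by (\ref{nonzero}). If $\omega$ and $\omega_i$ were linearly independent over $\RR$, some $\xi\in\ZZ\omega+\ZZ\omega_i$ would satisfy
$$\|\Delta_i-\xi\|\le\tfrac12(\nu+\|\omega_i\|)<\sqrt{\alpha_i\alpha_i'}.$$
In view of Lemma \ref{elementary}(1), this contradicts (\ref{hole}). Since $\omega$ is primitive in $\Lambda$, Assertion \ref{collinear} follows.

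As $|\im\omega_i|\le\pi$, Assertion \ref{collinear} implies that $|\im\omega|\le\pi$ and $\tau\le\sigma(\omega_i)$. Using Lemma \ref{elementary}(2) once more, we conclude that
\begin{equation}\label{omega}
\tau\le\nu\le\tfrac87\tau\quad\text{and}\quad0<2\sinh(|\re\omega|/2)\le w_i<1\quad(i\in I).
\end{equation}
We also have
\begin{equation}\label{size}
2\alpha_i/\tau\ge b_i/w_i>2\quad(i\in I).
\end{equation}
If $i$ is not reversible this is immediate from (\ref{w bound}). If $i$ is reversible, let $g$ satisfy (\ref{reversal}). Since $\log3$ is a Margulis number, $g$ commutes with $\gamma_i$, and so lies in $C$. The numbers $(A_i|gA_i)$ and $(B_i|gB_i)$ are at least $1$ by (\ref{nonzero}), and their sum is less than $3$ by (\ref{sum}). The ratio of the larger to the smaller, which is $(\alpha_i'/\alpha_i)^2$ by (\ref{log}), is therefore less than $2$. Now (\ref{w bound}) gives $w_i^2\ge\frac32\tau^2/\alpha_i^2$, which is (\ref{size}).

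\smallskip
\emph{Step 3: projection to a line.}
Let $\Pi:\CC\to\RR$ be the orthogonal projection along $\omega$ for the norm $\|\cdot\|$, the orthogonal complement of $\omega$ being identified isometrically with $\RR$. Then $\Pi(\Lambda)=J\ZZ$, where
\begin{equation}\label{period}
J\nu=\tfrac87\cdot2\pi\ell.
\end{equation}
Let $S$ be the set of all $\zeta\in\CC$ such that $e^\zeta$ is a $C$-translate of $P_i$ or $Q_i$ for some $i\in I$. It is a finite union of cosets of $\Lambda$. For $\zeta\in S$ and $P=e^\zeta$, let $U_\zeta(t)\subset\RR$ be the open interval with center $\Pi(\zeta)$ and radius
$$\frac{k\nu}2\log\frac{2\beta_P(t)}\nu,$$
where $k=1.235$. The interval is empty if this number is not positive. By (\ref{omega}) and (\ref{size}) we have $2\alpha_i/\nu>7/4$. The intervals belonging to $P_i$ and $Q_i$ are non-empty whenever $t>t_i-\log(2\alpha_i/\nu)$, and in particular for $t=t_i$.

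\begin{claim}\label{overlap}
Let $\zeta,\zeta'\in S$, $P=e^\zeta$ and $P'=e^{\zeta'}$. If $U_\zeta(t)$ meets $U_{\zeta'}(t)$, then $B_P(t)$ meets $g_\omega^qB_{P'}(t)$ for some $q\in\ZZ$.
\end{claim}

To prove this, set $\beta=\sqrt{\beta_P(t)\beta_{P'}(t)}$ and $\theta=\log(2\beta/\nu)>0$. By (\ref{log}), we need an integer $q$ with $\sigma(\zeta-\zeta'-q\omega)<\beta$. If $\beta>2.06$, Lemma \ref{elementary}(3) supplies one. Suppose that $\beta\le2.06$. The two radii have sum $k\nu\theta$, so $|\Pi(\zeta-\zeta')|<k\nu\theta$. For a suitable $q$, Lemma \ref{elementary}(4) then gives
$$\|\zeta-\zeta'-q\omega\|^2<k^2\nu^2\theta^2+\frac{\nu^2}4\le\frac{\nu^2}4e^{2\theta}=\beta^2,$$
and Lemma \ref{elementary}(1) completes the proof of \ref{overlap}.

Set $U(t)=\bigcup_{\zeta\in S}U_\zeta(t)$, and let $j$ be the largest index in $I$. By \ref{collinear}, \ref{overlap} and Lemma \ref{greedy}, if $U_\zeta(t_j)$ meets $U_{\zeta'}(t_j)$ then $[e^\zeta,e^{\zeta'}]\equiv_j0$. Thus the union of the $U_\zeta(t_j)$ with $[P_j,e^\zeta]\equiv_j0$ is disjoint from the union of the remaining $U_\zeta(t_j)$. These two open sets are non-empty, as they contain the intervals belonging to $P_j$ and $Q_j$ respectively. Hence $U(t)\ne\RR$ for all $t\le t_j$.

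\smallskip
\emph{Step 4: counting.}
For $t\le t_j$, the image of $U(t)$ in the circle $\RR/J\ZZ$ is a disjoint union of finitely many open arcs. Let $c(t)$ be their number. Both ends of each arc move outward at speed $k\nu/2$. The total length of the arcs is therefore a continuous piecewise linear function of $t$, with derivative $k\nu\,c(t)$ except at finitely many points, and
\begin{equation}\label{length}
J\ge k\nu\int_{-\infty}^{t_j}c(t)\,dt.
\end{equation}

Say that $i\in I$ is \emph{pending} at time $t$ if $t_i-\log(2\alpha_i/\nu)<t<t_i$. We claim that at most $c(t)$ indices are pending at time $t$. Suppose that there is at least one, and let $l$ be the smallest. By \ref{overlap} and Lemma \ref{greedy}, we have $[P,P']\in W_{l-1}+\chi(C)$ whenever $P$ and $P'$ have non-empty intervals projecting into the same arc. Hence the pending classes $e_i$ span a subspace of dimension at most $c(t)-1$ in $W/(W_{l-1}+\chi(C))$. They are linearly independent in $W/W_{l-1}$, and $\dim\chi(C)\le1$ because $C$ is cyclic. This proves the claim, and (\ref{length}) now gives
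$$J\ge k\nu\sum_{i\in I}\log(2\alpha_i/\nu).$$

Let $R$ be the radius of $Z_C$. By (\ref{displacement}) and (\ref{omega}), we have $\tau^2\sinh^2R\ge4/3-w_i^2$ for every $i\in I$. Writing $\eta=\nu/\tau\in[1,8/7]$ and using (\ref{period}), we find that
$$\vol(Z_C/C)=\pi\ell\sinh^2R=\frac7{16}J\nu\sinh^2R\ge\frac{7k}{16}\sum_{i\in I}\Big(\frac43-w_i^2\Big)\,\eta^2\log\frac{2\alpha_i}{\eta\tau}.$$
For $y\ge2$, the function $\eta\mapsto\eta^2\log(y/\eta)$ is increasing on $[1,8/7]$, because $y/\eta\ge7/4>\sqrt e$ there. We may therefore replace $\eta$ by $1$. Since $7k/16>0.54$, the required inequality follows from (\ref{size}).
\end{proof}

\section{Numerical bounds}\label{numerical section}

It remains to add the two estimates of Section \ref{central section}, to remove the hypothesis on the Margulis number, and to pass to closed manifolds.

\begin{lemma}\label{compute}
For $0<w\le1$, each of the following quantities is greater than $v(1)$:
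\begin{align*}
f_1&=v(w)+0.54\,(4/3-w^2)\log(2/w),\\
f_2&=v(w)+0.45\,(4/3-w^2)\log(\sqrt6/w),\\
f_3&=2v(w)+0.45\,(4/3-w^2)\log(2/w).
\end{align*}
\end{lemma}

\begin{proof}
Regard these as functions of $u=w^2\in(0,1]$. The function $\pi(u/2-\log(1+u/4))$ is convex. So is $(4/3-u)\log(K/u)$ for any $K>0$, since its second derivative is $1/u+4/(3u^2)$. Each $f_j$ is therefore convex, and is bounded below on $(0,1]$ by $f_j(u_0)-|f_j'(u_0)|$ for any $u_0\in(0,1]$. To four decimal places we have:
$$\begin{array}{c|c|c|r}
j&u_0&f_j(u_0)&f_j'(u_0)\\ \hline
1&0.57&0.8784&-0.0043\\
2&0.54&0.8802&0.0065\\
3&0.24&1.0800&0.0017
\end{array}$$
In each case $f_j>0.87>v(1)$.
\end{proof}

We shall twice use the following consequence of the work of Shalen and Wagreich \cite{sw}, which is a special case of \cite[Corollary 7.3]{acs}.

\begin{para}\label{two generator}
\emph{If $M$ is a closed orientable $3$-manifold and $\pi_1(M)$ has a two-generator subgroup of finite index, then $h_p(M)\le3$ for every prime $p$.}
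\end{para}

\begin{proposition}\label{cusped}
Let $N$ be a non-compact, finite-volume, orientable hyperbolic $3$-manifold. Then
$$h_p(N)<2.3\vol N+0.34\quad\text{for every odd prime }p,$$
and
$$h_2(N)<3.26\vol N+0.45.$$
\end{proposition}

\begin{proof}
Fix a prime $p$, and set $h=h_p(N)$ and $V=\vol N$. Cao and Meyerhoff \cite{cm} proved that $V>2.029$. Both right-hand sides then exceed $5$, so we may assume that $h\ge6$.

By \cite[Theorem VI.4.1]{js}, a two-generator subgroup of $\pi_1(N)$ is free, free abelian, or of finite index. If one had finite index, the rational first Betti number of $N$ would be at most $2$, and $N$ would have at most two cusps. Any closed Dehn filling $M$ of $N$ would then satisfy $h_p(M)\ge h-2\ge4$, and $\pi_1(M)$ would have a two-generator subgroup of finite index. This contradicts \ref{two generator}. So every two-generator subgroup of $\pi_1(N)$ is free or free abelian. Under this condition, the $\log3$ Theorem in the form \cite[Corollary 4.2]{acs} shows that $\log3$ is a Margulis number for $N$. Proposition \ref{tube} and (\ref{room}) are therefore available.

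Suppose that $p$ is odd, and add the inequalities of Propositions \ref{packing} and \ref{tube}. An index with $w_i=1$ contributes $v(1)$, and any other index contributes the value of $f_1$ at $w=w_i$. By Lemma \ref{compute} and (\ref{room}),
$$(h-1)\,v(1)\le V+\Vtube\le2V-\frac1{\sqrt3}.$$
Hence $h\le(2.2994\ldots)V+0.336\ldots$.

If $p=2$, add twice the inequality of Proposition \ref{packing} to $5/6$ times that of Proposition \ref{tube}. An index with $w_i=1$ contributes at least $v(1)$. Any other index contributes a value of $f_2$ if it is reversible, and a value of $f_3$ if it is not. Thus
$$(h-1)\,v(1)\le2V+\frac56\Vtube\le\frac{17}6V-\frac5{6\sqrt3},$$
and $h\le(3.2575\ldots)V+0.446\ldots$.
\end{proof}

The first volume estimate in the next lemma is due to Agol, Culler and Shalen. The second is needed only for $p=2$.

\begin{lemma}\label{drill}
Let $M$ be a closed orientable hyperbolic $3$-manifold with $h_p(M)\ge4$. Then there is a one-cusped, finite-volume, orientable hyperbolic $3$-manifold $N$ with $h_p(N)\ge h_p(M)$ such that
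\begin{enumerate}
\item $\vol N<3.0177\vol M$, and
\item $\vol N<2.41\vol M$ if $\vol M>3.77$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the theorem of Gabai, Meyerhoff and Thurston \cite{gmt}, as formulated in \cite[Proposition 7.1]{acs}, if every shortest closed geodesic of $M$ has tube radius at most $(\log3)/2$ then $\pi_1(M)$ has a two-generator subgroup of finite index. (The manifold Vol3, which is set aside in that proposition, itself has a two-generator fundamental group.) By \ref{two generator}, some shortest closed geodesic therefore has tube radius $R>(\log3)/2$. Let $L$ be its length and let $N$ be its complement. Then $N$ has a finite-volume hyperbolic metric with one cusp (see \cite[Section 2]{acs}), and $H_1(N;\FF_p)$ surjects onto $H_1(M;\FF_p)$. For such a geodesic, (1) is \cite[Lemma 3.1]{acs}.

Set $V=\vol M$. The Agol--Dunfield inequality \cite[Theorem 10.1]{ast} states that
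$$\vol N\le(\coth^32R)\Big(V+\frac\pi2L\tanh R\tanh2R\Big).$$
The right side equals $E(\tanh R)$, where
$$E(s)=\Big(\frac{1+s^2}{2s}\Big)^3V+\frac{\pi(1+s^2)^2}{8s}L.$$
The function $E$ is convex on $(0,1]$, so $\vol N\le\max(E(s_0),E(1))$ whenever $0<s_0\le\tanh R$.

Assume that $V>3.77$. Since $M$ contains an embedded ball of radius $L/2$, we have $\pi(\sinh L-L)\le V$. As $\pi(\sinh x-x)>2x$ for $x\ge1.88$, it follows that $L\le V/2$. In particular $E(1)=V+\pi L/2<2V$.

If $L\le1.4$, take $s_0=1/2=\tanh((\log3)/2)$. Then
$$E(1/2)<1.9532V+1.2272\cdot1.4<2.41V.$$

Suppose that $L>1.4$. We estimate $R$ as in \cite[Proposition 1.11]{gmt}. Take two lifts of the geodesic at distance $2R$. The feet of their common perpendicular project to points which are at most $L/2$ apart along the geodesic. There are thus points on the two lifts, each within $L/4$ of the corresponding foot, which have the same image in $M$. These points are at distance at least $L$, and so
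$$\cosh L\le\cosh^2(L/4)\cosh2R+\sinh^2(L/4).$$
With $c=\cosh^2(L/4)>1.1275$, this says that $\cosh2R\ge8c-9+2/c>1.79$. Hence $\tanh R>0.53$, and
$$E(0.53)<1.765V+1.216L\le2.373V.$$
This proves (2).
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a finite-volume orientable hyperbolic $3$-manifold, and let $p$ be a prime. Then:
\begin{enumerate}
\item $\dim H_1(M;\FF_p)<8\cdot\vol M$;
\item if $p$ is odd, $\dim H_1(M;\FF_p)<7.3\cdot\vol M$;
\item if $M$ is non-compact, $\dim H_1(M;\FF_p)<3.5\cdot\vol M$; and
\item if $M$ is non-compact and $p$ is odd, $\dim H_1(M;\FF_p)<2.5\cdot\vol M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $h=h_p(M)$ and $V=\vol M$. If $M$ is non-compact then $V>2$ by \cite{cm}, and all the assertions follow from Proposition \ref{cusped}.

Let $M$ be closed. Since $V>0.94$ by \cite[Theorem 1.3]{milley}, we have $h<7V$ if $h\le6$. Assume that $h\ge7$, and let $N$ be given by Lemma \ref{drill}.

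If $p$ is odd, Proposition \ref{cusped} and Lemma \ref{drill}(1) give
$$h<2.3\cdot3.0177\,V+0.34\le6.941\,V+\frac{0.34}7h,$$
and hence $h<7.3V$.

Finally let $p=2$. By \cite{singular}, a closed orientable hyperbolic $3$-manifold with $h_2\ge7$ has volume greater than $3.08$. This settles the case $h\le10$. If $h\ge11$ then $V>3.77$ by \cite[Proposition 13.4]{gs0}. Proposition \ref{cusped} and Lemma \ref{drill}(2) now give
$$h<3.26\cdot2.41\,V+0.45<\Big(7.857+\frac{0.45}{3.77}\Big)V<8V.\qedhere$$
\end{proof}

\begin{remark}
The factor lost in drilling disappears for large volume. In a recent preprint, Viaggi \cite{viaggi} shows that drilling a shortest geodesic, of length $L$, from a closed hyperbolic $3$-manifold increases the volume by at most a universal multiple of $L$. Since $\pi(\sinh L-L)\le\vol M$, his result and Proposition \ref{cusped} give, for closed orientable $M$ with $V=\vol M\to\infty$,
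$$h_p(M)\le2.3V+O(\log V)\quad(p\text{ odd}),\qquad h_2(M)\le3.26V+O(\log V),$$
with absolute implied constants. Nothing else in this paper depends on \cite{viaggi}.
\end{remark}

\end{document}
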